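\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\rd}{{\rm d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\Hl}{H^1_{\lambda}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Resolvent estimates via local energy bounds]{From spectral cluster to resolvent estimates via local energy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuenin proved that, on a closed manifold with Lipschitz metric, spectral cluster estimates for the Laplace--Beltrami operator imply uniform resolvent estimates without a logarithmic loss. We give a short proof of this theorem that uses no microlocal analysis, no evolution equation and no Christ--Kiselev lemma. A Morawetz identity shows that the resolvent is local up to an error, and a single well chosen ball then yields a self-improving inequality for its norm. The proof also applies to manifolds with boundary. In particular, it removes the logarithm from the known resolvent estimate for strictly concave boundaries.
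\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq 2$, and let $\Pi_J=\mathbf{1}_J(\sqrt{-\Delta_g})$. For smooth metrics, Sogge \cite{So} proved the spectral cluster estimates
\begin{equation}\label{Sogge}
\|\Pi_{[\lambda,\lambda+1]}\|_{L^2\to L^q}\lesssim\langle\lambda\rangle^{\sigma(q)},\qquad 2\leq q\leq\infty,
\end{equation}
where $\langle\lambda\rangle=2+|\lambda|$ and
\[
\sigma(q)=\max\bigl(n(\tfrac12-\tfrac1q)-\tfrac12,\ \tfrac{n-1}{2}(\tfrac12-\tfrac1q)\bigr).
\]
Their counterparts for the resolvent are
\begin{equation}\label{smooth resolvent}
\|(\Delta_g+(\lambda+\I)^2)^{-1}\|_{L^{q'}\to L^q}\lesssim\langle\lambda\rangle^{2\sigma(q)-1}.
\end{equation}
For $q=2n/(n-2)$, this bound is due to Dos Santos Ferreira, Kenig and Salo \cite{DKS}, following the Euclidean theorem of Kenig, Ruiz and Sogge \cite{KRS}; see also \cite{BSSY}. The critical case $q=2(n+1)/(n-1)$ was settled by Frank and Schimmer \cite{FS} and by Burq, Dos Santos Ferreira and Krupchyk \cite{BDK}.

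One passes from \eqref{smooth resolvent} to \eqref{Sogge} by taking imaginary parts. In the opposite direction, summing over clusters costs a factor $\ln\langle\lambda\rangle$. Cuenin \cite{Cu} showed that this loss can be avoided whenever the metric is Lipschitz, whatever the exponent in the cluster bound. His proof smooths the coefficients, localizes in phase space and factors the operator by paradifferential calculus. This leads, as in the work of Koch and Tataru \cite{KT}, to a half wave equation in which one spatial variable serves as time. The cluster bound is transferred to that equation, and the Christ--Kiselev lemma \cite{CK} gives the inhomogeneous estimate. Stefanescu \cite{St} recently carried out the same scheme for classical pseudodifferential operators.

Our proof stays in physical space. Let $A$ be the bound we wish to prove. Let $K\geq A$ be the best constant for the resolvents $R$ at the points $(\lambda+\I\mu)^2$, $1\leq\mu\leq\lambda$. We show that, for every ball $B$,
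\begin{equation}\label{locality intro}
\|Rf\|_{L^q(B)}\leq K\|f\|_{L^{q'}(2B)}+C\sqrt{AK}\,\|f\|_{L^{q'}}.
\end{equation}
The reason is that, on a ball of radius $r$, we may replace $\mu$ by $1/r$. The error is a product of two energy norms. One is of size $\sqrt A$ by the spectral theorem, and the other is of size $\sqrt K$ by a Morawetz identity. To estimate $\int (Rf_1)f_2$ for unit vectors $f_1,f_2\in L^{q'}$, we then cut out one ball carrying a small fraction $\theta$ of the mass. Outside the ball we gain a multiple of $\theta K$. Inside, \eqref{locality intro} shows that we pay only $O(\theta^{2/q'})K+C\sqrt{AK}$. Since $q'<2$, the gain wins, and $K\lesssim A$.

The individual tools are classical. The multiplier is the version of Morawetz's \cite{Mo} introduced by Perthame and Vega \cite{PV}; see \cite{CDL} for variable coefficients. Local $L^2$ bounds for the Euclidean resolvent with $L^{q'}$ data go back to Ruiz and Vega \cite{RV}. Controlling the commutator with a cutoff by local smoothing is a familiar device for Strichartz estimates \cite{ST}. The ball is selected by a concentration function, as in Lions' treatment of dichotomy \cite{Li}, and the gain from $q'<2$ is also what drives the Christ--Kiselev lemma. What appears to be new is \eqref{locality intro} and the way it is used.

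\section{Main results}

Throughout, $2\leq q\leq 2n/(n-2)$ if $n\geq3$, and $2\leq q<\infty$ if $n=2$. We set
\[
s=n(\tfrac12-\tfrac1q)\in[0,1],\qquad P=-\Delta_g,\qquad z_\mu=(\lambda+\I\mu)^2,\qquad R_\mu=(P-z_\mu)^{-1}.
\]
The operator $P$ is defined by the quadratic form $\int_M|\nabla u|^2$.

\subsection{Closed manifolds}
The following is the main theorem of \cite{Cu} (Theorem 2.1 there).

\begin{theorem}\label{thm main}
Let $M$ be a closed manifold with Lipschitz metric $g$, and let $\gamma\geq\sigma(q)$. If $\|\Pi_{[\lambda,\lambda+1]}\|_{L^2\to L^q}\lesssim\langle\lambda\rangle^{\gamma}$ for all $\lambda\geq0$, then
\[
\|(\Delta_g+(\lambda+\I)^2)^{-1}\|_{L^{q'}\to L^q}\lesssim\langle\lambda\rangle^{2\gamma-1},\qquad\lambda\in\R.
\]
\end{theorem}

We derive it from an inequality at a fixed frequency.

\begin{theorem}\label{thm fixed}
Let $M$ be a closed manifold with Lipschitz metric $g$. For $\lambda\geq1$ and $0<\eps\leq\lambda$, put
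\begin{equation}\label{def A}
A=\frac{1}{\eps\lambda}\,\sup_{\lambda/2\leq\tau\leq2\lambda}\|\Pi_{[\tau,\tau+\eps]}\|_{L^2\to L^q}^2+\lambda^{2s-2}.
\end{equation}
Then $\|R_\mu\|_{L^{q'}\to L^q}\leq CA$ for all $\mu\geq\max(\eps,1)$, where $C$ depends only on $(M,g)$ and $q$.
\end{theorem}

\begin{remark}\label{rem windows}
Suppose that the clusters of width $\eps$ in \eqref{def A} have norm $\lesssim\delta\lambda^\gamma$, with $\delta\geq\eps^{1/2}$ and $\gamma\geq\sigma(q)$. Then $A\lesssim\eps^{-1}\delta^2\lambda^{2\gamma-1}$. Together with the elliptic bound \eqref{elliptic} for $\eps>\lambda$, this gives the generalization \cite[Theorem 4.1]{Cu} for all $\eps\geq1$. That generalization is also stated for $\eps<1$, a range that plays no role in Theorem~\ref{thm main}. There we obtain the estimate only with an extra factor $1+\ln(1/\eps)$. See Subsection~\ref{subs short}, where we also point out a gap in the argument of \cite{Cu} for this range.
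\end{remark}

\subsection{Manifolds with boundary}
The next result answers a question in \cite[Remark 2.19]{Cu}. The microlocal proof does not give it, because of glancing points.

\begin{theorem}\label{thm boundary}
Theorems~\ref{thm main} and~\ref{thm fixed} hold for the Dirichlet and the Neumann Laplacian on any smooth compact Riemannian manifold with boundary.
\end{theorem}

\begin{corollary}\label{cor concave}
If the boundary is strictly geodesically concave, then the Dirichlet Laplacian satisfies \eqref{smooth resolvent}.
\end{corollary}

In \cite[Theorem 2.16 (iii)]{Cu}, this was proved with a loss of $\ln\langle\lambda\rangle$.

\subsection{Outline of the paper}
Section~\ref{sec global} contains the global estimates, including the only use of the cluster bound. Theorems~\ref{thm main} and~\ref{thm fixed} are proved in Section~\ref{sec proof}. Section~\ref{sec ext} treats boundaries and short windows.

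\subsection{Notation}
We may assume that $M$ is connected. Balls are geodesic balls, and $2B$ is the concentric double of $B$. For $\lambda\geq1$ we use the energy norms
\[
\|u\|_{\Hl(B)}^2=\int_B|\nabla u|^2+\lambda^2|u|^2,\qquad \|u\|_{\Hl}=\|u\|_{\Hl(M)}=\|(P+\lambda^2)^{1/2}u\|_{L^2}.
\]
Data are always taken in $L^2$, which is dense in $L^{q'}$. The dot product of gradients is complex bilinear. From now on, constants depend only on $(M,g)$ and $q$, except where the hypothesis of Theorem~\ref{thm main} is invoked.

Besides the spectral theorem, we use three standard facts.
\begin{itemize}
\item The Sobolev inequality $\|u\|_{L^q}\lesssim\|u\|_{H^1}^{s}\|u\|_{L^2}^{1-s}$ holds.
\item On a closed manifold with Lipschitz metric, the domain $D(P)$ is contained in $H^2(M)$ \cite[Theorem 8.8]{GT}.
\item There is an $N_0$ such that, for all $r>0$, any ball of radius $2r$ can be covered by $N_0$ balls of radius $r$.
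\end{itemize}

\section{Global estimates}\label{sec global}

By the Sobolev inequality and duality, we have for $t\geq1$
\begin{equation}\label{Sobolev}
\|(P+t^2)^{-1/2}\|_{L^2\to L^q}=\|(P+t^2)^{-1/2}\|_{L^{q'}\to L^2}\lesssim t^{s-1}.
\end{equation}
If $0\leq\lambda\leq\mu$, then $|\tau^2-z_\mu|\gtrsim\tau^2+\mu^2$ for $\tau\geq0$. Using \eqref{Sobolev} twice, we get the elliptic bound
\begin{equation}\label{elliptic}
\|R_\mu\|_{L^{q'}\to L^q}\lesssim\mu^{2s-2},\qquad\mu\geq\max(\lambda,1).
\end{equation}

Now fix $\lambda$, $\eps$ and $A$ as in Theorem~\ref{thm fixed}. The first lemma is a well known consequence of orthogonality; compare \cite[Proposition 3.3]{Cu}.

\begin{lemma}\label{lem global}
For $\eps\leq\mu\leq\lambda$, we have $\|R_\mu f\|_{\Hl}^2\lesssim(\lambda/\mu)A\,\|f\|_{L^{q'}}^2$.
\end{lemma}

\begin{proof}
Let $\nu$ be the spectral measure of $\sqrt P$ for the vector $f$. Since $|\tau+\lambda+\I\mu|^2\geq\tau^2+\lambda^2$ for $\tau\geq0$,
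\[
\|R_\mu f\|_{\Hl}^2=\int\frac{\tau^2+\lambda^2}{|\tau^2-z_\mu|^2}\,\rd\nu(\tau)\leq\int\frac{\rd\nu(\tau)}{(\tau-\lambda)^2+\mu^2}.
\]
Outside $[\lambda/2,2\lambda]$ we have $5(\tau-\lambda)^2\geq\tau^2+\lambda^2$. By \eqref{Sobolev}, this region contributes $\lesssim\lambda^{2s-2}\|f\|_{L^{q'}}^2\leq A\|f\|_{L^{q'}}^2$. Cover $[\lambda/2,2\lambda]$ by consecutive intervals of length $\eps$. By \eqref{def A} and duality, each has $\nu$-measure at most $\eps\lambda A\|f\|_{L^{q'}}^2$. It remains to note that $\sum_{j\geq0}((j\eps)^2+\mu^2)^{-1}\lesssim(\eps\mu)^{-1}$ for $\eps\leq\mu$.
\end{proof}

The second lemma lets us smooth the data at the scale $1/\lambda$. It is also known, and its proof is a stationary form of the argument in \cite{CD}.

\begin{lemma}\label{lem smoothing}
The function $h=\lambda^2(P+\lambda^2)^{-1}f$ satisfies
\[
\|\nabla h\|_{L^{q'}}+\lambda\|h\|_{L^{q'}}\lesssim\lambda\|f\|_{L^{q'}}.
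\]
\end{lemma}

\begin{proof}
We may take $f$ real. Write $p=q'\in(1,2]$ and $w=(h^2+\eta)^{1/2}$ with $\eta>0$. Testing $(P+\lambda^2)h=\lambda^2f$ against $hw^{p-2}$ gives
\[
(p-1)\int w^{p-2}|\nabla h|^2+\lambda^2\int h^2w^{p-2}\leq\lambda^2\|f\|_{L^p}\|h\|_{L^p}^{p-1}.
\]
H\"older's inequality gives $\|\nabla h\|_{L^p}^2\leq\|w\|_{L^p}^{2-p}\int w^{p-2}|\nabla h|^2$. Letting $\eta\to0$, we find $\|h\|_{L^p}\leq\|f\|_{L^p}$ and $(p-1)\|\nabla h\|_{L^p}^2\leq\lambda^2\|f\|_{L^p}\|h\|_{L^p}$.
\end{proof}

\section{From local energy to resolvent bounds}\label{sec proof}

\subsection{The Morawetz estimate}
This is the only step that needs the Lipschitz regularity of the metric.

\begin{lemma}\label{lem Morawetz}
Let $u\in D(P)$ solve $(P-\lambda^2)u=h+G$, with $h\in H^1$ and $G\in L^2$. Then every ball $B$ of radius $r\geq1/\lambda$ satisfies
\[
\frac1r\|u\|_{\Hl(B)}^2\lesssim E:=\|u\|_{\Hl}^2+\|G\|_{L^2}\|u\|_{\Hl}+\int_M(|\nabla h|+\lambda|h|)\,|u|.
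\]
\end{lemma}

\begin{proof}
We may take $u,h,G$ real. We may also assume $r\leq r_0$ for a fixed small $r_0$, since the claim is trivial otherwise. Choose coordinates $x$ with origin at the center of $B$ and with $g^{ij}(0)=\delta^{ij}$. Then
\[
|g^{ij}-\delta^{ij}|\lesssim|x|,\qquad|\partial g^{ij}|\lesssim1.
\]
By compactness, these bounds and the size of the chart can be taken independent of the center.

Multiply $u$ and $h$ by a smooth cutoff, supported in the chart and equal to $1$ on the concentric ball of radius $r_0$. Its commutator with $P$ is a first order operator with bounded coefficients, and so is $P+\partial_ig^{ij}\partial_j$. We absorb the resulting terms into $G$, which increases $E$ by at most a constant factor. Thus we may assume that $u\in H^2(\R^n)$ is supported in the chart and
\[
-\partial_i(g^{ij}\partial_ju)-\lambda^2u=h+G.
\]

For $t\geq1/\lambda$, set
\[
X=\frac{x}{\max(|x|,t)},\qquad\phi=\frac{n-1}{2\max(|x|,t)}.
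\]
Test the equation against $X\cdot\partial u+\phi u\in H^1$ and integrate by parts with respect to $\rd x$. This gives
\begin{multline}\label{identity}
\int g^{ij}\partial_iX^k\,\partial_ju\,\partial_ku+\int(\tfrac12\Div X-\phi)(\lambda^2u^2-g^{ij}\partial_iu\,\partial_ju)\\
=\int(h+G)(X\cdot\partial u+\phi u)+\frac12\int X^k\partial_kg^{ij}\,\partial_iu\,\partial_ju-\int g^{ij}\partial_i\phi\,u\,\partial_ju.
\end{multline}
Write $e=|\partial u|^2+\lambda^2u^2$ and $I(t)=\int_{|x|<t}e$.

Consider the left side of \eqref{identity}. Since $|\partial X|+\phi\lesssim1/|x|$, replacing $g^{ij}$ by $\delta^{ij}$ costs $O(E)$. The matrix $(\partial_iX^k)$ equals $t^{-1}\mathrm{Id}$ for $|x|<t$ and is positive semidefinite for $|x|>t$. Moreover, $\frac12\Div X-\phi=(2t)^{-1}\mathbf 1_{|x|<t}$. Hence the left side is at least
\[
\frac1t\int_{|x|<t}|\partial u|^2+\frac1{2t}\int_{|x|<t}(\lambda^2u^2-|\partial u|^2)-O(E)=\frac{I(t)}{2t}-O(E).
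\]

On the right side, we have $|X|\leq1$ and $|\Div X|+\phi\lesssim\lambda$. The first two integrals are therefore $O(E)$, once we write $\int h\,X\cdot\partial u=-\int u\Div(hX)$. In the last integral, $|\partial\phi|\lesssim|x|^{-2}\mathbf 1_{|x|>t}$ and $|u||\partial u|\leq e/\lambda$. Since $\int_{|x|>t}|x|^{-2}e\leq2\int_t^\infty I(\rho)\rho^{-3}\,\rd\rho$, there is a constant $C\geq1$ such that
\[
\frac{I(t)}{t}\leq CE+\frac C\lambda\int_t^\infty\frac{I(\rho)}{\rho^3}\,\rd\rho,\qquad t\geq1/\lambda.
\]
Let $N=\sup\{I(t)/t:\,t\geq2C/\lambda\}$, which is finite. The last inequality gives $N\leq CE+N/2$, so $N\lesssim E$. The lemma follows on taking $t$ to be a large fixed multiple of $r$.
\end{proof}

\subsection{Local energy of the resolvent}
Let $J=[\max(\eps,1),\lambda]$ and
\[
K=\max\Bigl(A,\ \sup_{\mu\in J}\|R_\mu\|_{L^{q'}\to L^q}\Bigr).
\]
This is finite by Lemma~\ref{lem global} and the Sobolev inequality. Our goal is to prove $K\lesssim A$.

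\begin{lemma}\label{lem local energy}
If $\mu\in J$, $\|f\|_{L^{q'}}=1$ and $B$ has radius $r\geq1/\lambda$, then $\|R_\mu f\|_{\Hl(B)}^2\lesssim\lambda rK$.
\end{lemma}

\begin{proof}
Let $h$ be as in Lemma~\ref{lem smoothing}, and let $u=R_\mu h$. The resolvent identity gives
\[
R_\mu f=(P+\lambda^2)^{-1}f+(1+z_\mu/\lambda^2)\,u,\qquad|z_\mu|\leq2\lambda^2.
\]
By \eqref{Sobolev}, $\|(P+\lambda^2)^{-1}f\|_{\Hl}^2\lesssim A\leq\lambda rK$. To estimate $u$, we apply Lemma~\ref{lem Morawetz} with $G=(z_\mu-\lambda^2)u$. Note that $\|G\|_{L^2}\leq3\mu\|u\|_{\Hl}$. Since $\mu\geq1$, Lemmas~\ref{lem global} and~\ref{lem smoothing} give
\[
E\lesssim\mu\|u\|_{\Hl}^2+\lambda\|u\|_{L^q}\lesssim\lambda A+\lambda K\lesssim\lambda K.\qedhere
\]
\end{proof}

\subsection{Locality of the resolvent}

\begin{proposition}\label{prop locality}
If $\mu\in J$ and $\|f\|_{L^{q'}}=1$, then every ball $B$ satisfies
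\[
\|R_\mu f\|_{L^q(B)}\leq K\|f\|_{L^{q'}(2B)}+C\sqrt{AK}.
\]
\end{proposition}

\begin{proof}
Suppose first that $B$ has radius $r\geq1/\lambda$, and put $\kappa=\max(\mu,1/r)\in J$. Let $\psi$ be supported in $B$ with $\|\psi\|_{L^{q'}}=1$. Set $u=R_\mu f$ and $v=R_\kappa\psi$. By Lemmas~\ref{lem global} and~\ref{lem local energy},
\begin{equation}\label{two energies}
\|u\|_{\Hl(2B)}^2\lesssim\min\Bigl(\frac{\lambda A}{\mu},\,\lambda rK\Bigr)\leq\frac{\lambda K}{\kappa},\qquad\|v\|_{\Hl}^2\lesssim\frac{\lambda A}{\kappa}.
\end{equation}
Choose a Lipschitz function $\chi$ with $\mathbf 1_B\leq\chi\leq\mathbf 1_{2B}$ and $|\nabla\chi|\lesssim1/r$. Test the equation for $v$ against $\chi u$, test the equation for $u$ against $\chi v$, and subtract. The result is
\[
\int\psi u=\int\chi fv+\int\nabla\chi\cdot(u\nabla v-v\nabla u)+(z_\mu-z_\kappa)\int\chi uv.
\]
We have $|\nabla\chi|\lesssim\kappa$ and $|z_\mu-z_\kappa|\lesssim\lambda\kappa$. By \eqref{two energies}, the last two terms are bounded by a constant times
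\[
\frac\kappa\lambda\,\|u\|_{\Hl(2B)}\|v\|_{\Hl}\lesssim\sqrt{AK}.
\]
Taking the supremum over $\psi$, we obtain
\begin{equation}\label{locality kappa}
\|R_\mu f\|_{L^q(B)}\leq\|R_\kappa\|_{L^{q'}\to L^q}\|f\|_{L^{q'}(2B)}+C\sqrt{AK}.
\end{equation}
This proves the claim for $r\geq1/\lambda$.

If $r<1/\lambda$, apply \eqref{locality kappa} to the concentric ball of radius $1/\lambda$. Then $\kappa=\lambda$, and by \eqref{elliptic} the first term on the right is $\lesssim A\leq\sqrt{AK}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm fixed}}
The range $\mu\geq\lambda$ is covered by \eqref{elliptic}, so let $\mu\in J$.

The case $q=2$ follows from the spectral theorem. Indeed, if the spectrum of $\sqrt P$ meets $[\lambda/2,2\lambda]$, then $\|R_\mu\|\leq(\eps\lambda)^{-1}\leq A$. Otherwise $\|R_\mu\|\leq2\lambda^{-2}\leq2A$.

Now let $p=q'<2$. Since $2/p>1$, we can fix $\theta\in(0,1)$, depending only on $N_0$ and $p$, such that
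\begin{equation}\label{theta}
(N_0^2\theta)^{2/p}\leq\frac{\theta}{2p}.
\end{equation}
Let $\|f_1\|_{L^p}=\|f_2\|_{L^p}=1$, and consider the concentration function
\[
m(r)=\max_{j=1,2}\ \sup_{x\in M}\int_{B(x,r)}|f_j|^p.
\]
It tends to $0$ as $r\to0$, equals $1$ for large $r$, and satisfies $m(2r)\leq N_0m(r)$. Let $r$ be the smallest element of $2^{\Z}$ with $m(r)>\theta$. Then $m(2r)\leq N_0^2\,m(r/2)\leq N_0^2\theta$.

Because $P$ is real and self-adjoint, the bilinear form $\int(R_\mu f_1)f_2$ is symmetric. After interchanging $f_1$ and $f_2$ if necessary, we thus have a ball $B$ of radius $r$ with
\[
\int_B|f_2|^p>\theta,\qquad\int_{2B}|f_j|^p\leq N_0^2\theta\quad(j=1,2).
\]
We use the definition of $K$ outside $B$, and Proposition~\ref{prop locality} inside $B$:
\begin{align*}
\Bigl|\int(R_\mu f_1)f_2\Bigr|
&\leq K\|f_2\|_{L^p(M\setminus B)}+\|R_\mu f_1\|_{L^q(B)}\|f_2\|_{L^p(B)}\\
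&\leq K(1-\theta)^{1/p}+K(N_0^2\theta)^{2/p}+C\sqrt{AK}\\
&\leq\Bigl(1-\frac\theta{2p}\Bigr)K+C\sqrt{AK}.
\end{align*}
The last step uses $(1-\theta)^{1/p}\leq1-\theta/p$ and \eqref{theta}. If $K=A$, there is nothing to prove. Otherwise the supremum of the left side over $f_1$, $f_2$ and $\mu\in J$ equals $K$, and we conclude that $K\leq(2pC/\theta)^2A$.\qed

\subsection{Proof of Theorem \ref{thm main}}
By complex conjugation, we may assume $\lambda\geq0$. For $\lambda\leq1$, use \eqref{elliptic} with $\mu=1$. For $\lambda\geq1$, use Theorem~\ref{thm fixed} with $\eps=\mu=1$. Since $\gamma\geq\sigma(q)\geq s-\frac12$, the hypothesis gives $A\lesssim\lambda^{2\gamma-1}$.\qed

\section{Extensions}\label{sec ext}

\subsection{Manifolds with boundary}

\begin{proof}[Proof of Theorem \ref{thm boundary}]
Let $V$ be the form domain, that is, $H_0^1(M)$ or $H^1(M)$. The Sobolev inequality and the covering property remain valid, and the test functions $hw^{p-2}$, $\chi u$ and $\chi v$ used above lie in $V$. So only Lemma~\ref{lem Morawetz} needs to be checked, and only for $h\in V$.

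Let $\widetilde M$ be the double of $M$, with the smooth structure given by boundary normal coordinates. The reflected metric on $\widetilde M$ is Lipschitz. Extend $u$, $h$ and $G$ as odd functions in the Dirichlet case and as even functions in the Neumann case. The extensions of $u$ and $h$ lie in $H^1(\widetilde M)$.

The equation $(P-\lambda^2)u=h+G$ holds weakly on $\widetilde M$. Indeed, test functions of the same parity as $u$ restrict to elements of $V$, while those of the opposite parity give zero on both sides. Finally, a ball in $M$ lies in the ball in $\widetilde M$ with the same center and radius. Thus Lemma~\ref{lem Morawetz} on $\widetilde M$ implies the same estimate on $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor concave}]
Smith and Sogge \cite{SS95} proved that \eqref{Sogge} holds for the Dirichlet Laplacian on a smooth compact manifold with strictly geodesically concave boundary; see also \cite[Section 1]{SS07}. Apply Theorem~\ref{thm boundary} with $\gamma=\sigma(q)$.
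\end{proof}

\subsection{Windows of length less than one}\label{subs short}

\begin{proposition}\label{prop short}
In the setting of Theorem~\ref{thm fixed}, if $\eps<1$, then
\[
\|R_\eps\|_{L^{q'}\to L^q}\lesssim(1+\ln(1/\eps))A.
\]
\end{proposition}

\begin{proof}
We have $\partial_\mu R_\mu=2\I(\lambda+\I\mu)R_\mu^2$. By duality and Lemma~\ref{lem global},
\[
\|R_\mu^2\|_{L^{q'}\to L^q}\leq\|R_\mu\|_{L^{q'}\to L^2}^2\lesssim\frac{A}{\lambda\mu},\qquad\eps\leq\mu\leq1.
\]
Integrate over $[\eps,1]$ and apply Theorem~\ref{thm fixed} to $R_1$.
\end{proof}

\begin{remark}
For $\lambda^{-1}\leq\eps<1$, a bound without the logarithm is stated in \cite[Theorem 4.1]{Cu}, following the statement for smooth metrics in \cite[Theorem 1.3]{BSSY}. We do not prove that bound, and we do not know whether it holds in this generality.

The argument in \cite[Subsection 4.10]{Cu} writes the long time part of the resolvent as $\lambda^{-1}b(\sqrt P)$ and relies on the inequality
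\[
|b(\tau)|\lesssim(1+|\tau-\lambda|)^{-N}+\eps^{-1}(1+\eps^{-1}|\tau-\lambda|)^{-N}.
\]
However, by its definition, $b(\tau)=\lambda(z_\eps-\tau^2)^{-1}+O(1)$. At $\tau=\lambda+\eps^{1/2}$ the left side is therefore of size $\eps^{-1/2}$ for small $\eps$, while the right side is bounded for $N\geq2$. With $N=1$, the sum over windows produces the logarithm in Proposition~\ref{prop short}. This issue does not affect \cite[Theorem 2.1]{Cu}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BSSY} J. Bourgain, P. Shao, C. D. Sogge and X. Yao, On $L^p$-resolvent estimates and the density of eigenvalues for compact Riemannian manifolds, \emph{Comm. Math. Phys.} 333 (2015), 1483--1527.

\bibitem{BDK} N. Burq, D. Dos Santos Ferreira and K. Krupchyk, From semiclassical Strichartz estimates to uniform $L^p$ resolvent estimates on compact manifolds, \emph{Int. Math. Res. Not.} 2018, 5178--5218.

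\bibitem{CDL} F. Cacciafesta, P. D'Ancona and R. Luc\`a, Helmholtz and dispersive equations with variable coefficients on exterior domains, arXiv:1403.5288.

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, \emph{J. Funct. Anal.} 179 (2001), 409--425.

\bibitem{CD} T. Coulhon and X. T. Duong, Riesz transform and related inequalities on noncompact Riemannian manifolds, \emph{Comm. Pure Appl. Math.} 56 (2003), 1728--1751.

\bibitem{Cu} J.-C. Cuenin, From spectral cluster to uniform resolvent estimates on compact manifolds, \emph{J. Funct. Anal.} 286 (2024), 110214. Numbering refers to the revised version of arXiv:2011.07254.

\bibitem{DKS} D. Dos Santos Ferreira, C. E. Kenig and M. Salo, On $L^p$ resolvent estimates for Laplace--Beltrami operators on compact manifolds, \emph{Forum Math.} 26 (2014), 815--849.

\bibitem{FS} R. L. Frank and L. Schimmer, Endpoint resolvent estimates for compact Riemannian manifolds, \emph{J. Funct. Anal.} 272 (2017), 3904--3918.

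\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, \emph{Duke Math. J.} 55 (1987), 329--347.

\bibitem{KT} H. Koch and D. Tataru, Dispersive estimates for principally normal pseudodifferential operators, \emph{Comm. Pure Appl. Math.} 58 (2005), 217--284.

\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.

\bibitem{Mo} C. S. Morawetz, Time decay for the nonlinear Klein--Gordon equation, \emph{Proc. Roy. Soc. London Ser. A} 306 (1968), 291--296.

\bibitem{PV} B. Perthame and L. Vega, Morrey--Campanato estimates for Helmholtz equations, \emph{J. Funct. Anal.} 164 (1999), 340--355.

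\bibitem{RV} A. Ruiz and L. Vega, On local regularity of Schr\"odinger equations, \emph{Int. Math. Res. Not.} 1993, 13--27.

\bibitem{SS95} H. F. Smith and C. D. Sogge, On the critical semilinear wave equation outside convex obstacles, \emph{J. Amer. Math. Soc.} 8 (1995), 879--916.

\bibitem{SS07} H. F. Smith and C. D. Sogge, On the $L^p$ norm of spectral clusters for compact manifolds with boundary, \emph{Acta Math.} 198 (2007), 107--153.

\bibitem{So} C. D. Sogge, Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds, \emph{J. Funct. Anal.} 77 (1988), 123--138.

\bibitem{ST} G. Staffilani and D. Tataru, Strichartz estimates for a Schr\"odinger operator with nonsmooth coefficients, \emph{Comm. Partial Differential Equations} 27 (2002), 1337--1372.

\bibitem{St} E. Stefanescu, Resolvent bounds and eigenvalue estimates of generalized Schr\"odinger operators with complex potentials on compact manifolds, arXiv:2609.10127.

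\end{thebibliography}

\end{document}
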